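\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TT}{\mathbb T}
\newcommand{\SSph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}
\newcommand{\RicSum}[1]{\mathcal S_{#1}}
\newcommand{\Spin}{\mathrm{spin}}

\title[Surgery and classification for positive Ricci eigenvalue sums]
{Surgery and classification for positive Ricci eigenvalue sums}
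\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21; Secondary 57R65, 57R90}
\keywords{$k$-positive Ricci curvature, surgery, positive scalar curvature,
spin bordism, spectral perturbation}

\begin{document}

\begin{abstract}
We prove that $k$-positive Ricci curvature on a closed $n$-manifold is
preserved by surgeries of codimension at least $\max\{n+1-k,4\}$. For every
$k\leq n-3$ this is one codimension beyond Wolfson's theorem. We deduce that
a closed simply connected manifold of dimension $n\geq7$ with torsion-free
second homology has a metric of $(n-3)$-positive Ricci curvature if and only
if it has one of positive scalar curvature. We also show that the doubly
warped transition used in the proof has no analogue in codimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with Ricci eigenvalues
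$\lambda_1\leq\cdots\leq\lambda_n$, and put
\[
  \RicSum{k}(g)=\lambda_1+\cdots+\lambda_k .
\]
The metric has \emph{$k$-positive Ricci curvature} when $\RicSum{k}(g)>0$
everywhere~\cite{Wo}. These conditions weaken as $k$ grows, from positive
Ricci curvature at $k=1$ to positive scalar curvature at $k=n$. We use the
same symbol for symmetric matrices. By Ky Fan's principle, $\RicSum{k}(Q)$
is the least trace of $Q$ on a $k$-plane, so
\begin{equation}\label{eq:superadditive}
  \RicSum{k}(Q+Q')\geq\RicSum{k}(Q)+\RicSum{k}(Q').
\end{equation}

Wolfson~\cite{Wo} extended the surgery theorem of Gromov--Lawson and
Schoen--Yau~\cite{GL,SY}: for $k\geq2$, $k$-positive Ricci curvature is
preserved by surgeries of codimension $q\geq\max\{n+2-k,3\}$. This is the
range in which the cylinder $\RR^{n-q+1}\times\SSph^{q-1}$ satisfies the
condition strictly, and Hoelzel's general surgery theorem~\cite{Ho} has the
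same requirement. For $q=n+1-k$ the cylinder has $\RicSum{k}=0$.

Chen and Zhang~\cite{CZ} recently perturbed the product metric on
$\TT^k\times\SSph^m$ to one with $\RicSum{k}>0$. Our first result turns
their example into a surgery theorem in the borderline codimension.

\begin{theorem}\label{thm:surgery}
Let $2\leq k\leq n$, and let $M^n$ be a closed manifold with a metric of
$k$-positive Ricci curvature. Every manifold obtained from $M$ by a surgery
of codimension
\[
  q\geq\max\{n+1-k,\,4\}
\]
has a metric of $k$-positive Ricci curvature.
\end{theorem}

A central problem is to decide whether the conditions $\RicSum{k}>0$ single
out different classes of closed simply connected manifolds; see Crowley and
Wraith~\cite{CW}. For $n\geq5$, Gromov--Lawson~\cite{GL} and
Stolz~\cite{St92} determined the class for $k=n$, and Wolfson~\cite{Wo}
showed that $k=n-1$ gives the same class. For smaller $k$, codimension-three
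surgery is no longer covered by these theorems. We avoid it by constructing
suitable bordism generators, and obtain the following classification.

\begin{theorem}\label{thm:classification}
Let $M^n$, $n\geq7$, be closed and simply connected, with $H_2(M;\ZZ)$
torsion-free. The following are equivalent.
\begin{enumerate}
\item $M$ has a metric of $(n-3)$-positive Ricci curvature.
\item $M$ has a metric of positive scalar curvature.
\item Either $M$ is not spin, or $M$ is spin and its index invariant
$\alpha(M)\in KO_n$ vanishes.
\end{enumerate}
\end{theorem}

Thus the four conditions $k=n-3,\ldots,n$ cannot be distinguished on these
manifolds. No assumption is made on higher homotopy groups or on
characteristic numbers.

\begin{corollary}
Let $M^n$, $n\geq7$, be either a closed two-connected manifold or a smooth
complex complete intersection. If $M$ has a metric of positive scalar
curvature, then it has one of $(n-3)$-positive Ricci curvature.
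\end{corollary}

\begin{proof}
In the first case $H_2(M)=0$. In the second, the Lefschetz hyperplane
theorem gives $\pi_1(M)=0$ and $H_2(M)=\ZZ$. Apply
Theorem~\ref{thm:classification}.
\end{proof}

These results fall short of the question in~\cite{CW} of whether positive
scalar curvature and two-positive Ricci curvature differ on simply connected
manifolds. They also leave open the case of torsion in $H_2$. The latter
would follow, with $n-2$ in place of $n-3$, from a borderline surgery
theorem in codimension three. The next statement shows that the transition
used here cannot provide one.

\begin{proposition}\label{prop:obstruction}
Let $p\geq1$, and suppose that
$dr^2+u(r)^2g_{\RR^p}+\rho(r)^2g_{\SSph^2}$ satisfies $\RicSum{p+1}\geq0$.
Then $\rho'+p\rho u'/u$ is nonincreasing. In particular, no such metric
joins a product cylinder at smaller $r$ to an end on which $\rho'\to1$ and
$\rho u'/u\to0$.
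\end{proposition}

We outline the proof of Theorem~\ref{thm:surgery}. The new case is surgery
on a sphere of dimension $k-1$. Near this sphere we stretch both the radial
and the tangential directions. This keeps $\RicSum{k}$ positive and makes
the normal spheres arbitrarily small compared with the radial scale. It
remains to attach a handle $D^k\times\SSph^{q-1}$ with very small fibers.
On the handle we use the Chen--Zhang perturbation with variable amplitude.
Varying the amplitude creates an error as large as the gain. A reflection of
the sphere shows that this error has mean zero on each fiber, so a Poisson
equation removes it.

The classification follows the bordism method of~\cite{GL,St92}, in the form
given by Kreck~\cite{Kr}. Botvinnik and Labbi~\cite{BL} applied this method
to other conditions that are stable only in higher codimension. To deal with
$\pi_2$ we use the classical projective bundle construction of Conner and
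Floyd~\cite{CF}, and observe that the bases of the relevant two-sphere
bundles can be taken non-spin.

Section~\ref{sec:handle} constructs the handle metrics and
Section~\ref{sec:radial} the radial transition. Section~\ref{sec:gluing}
proves Theorem~\ref{thm:surgery}, Section~\ref{sec:bordism} proves
Theorem~\ref{thm:classification}, and Section~\ref{sec:obstruction} proves
Proposition~\ref{prop:obstruction}.

\section{Slowly varying torus perturbations}\label{sec:handle}

We first state what we need from~\cite{CZ}. Let $m\geq2$, and let
$\xi_1,\xi_2,\xi_3$ be the first three coordinate functions on the unit
sphere $\SSph^m$. Put
\[
 K=\begin{pmatrix}\xi_1&-\xi_2\\-\xi_2&-\xi_1\end{pmatrix},\qquad
 \begin{aligned}
 \beta_s^1&=\xi_2\,d\xi_3-\tfrac{3s}2\xi_1\xi_2\,d\xi_3,\\
 \beta_s^2&=\xi_3\,d\xi_1-\tfrac{3s}4(\xi_1^2-\xi_2^2)\,d\xi_3 .
 \end{aligned}
\]
Repeated indices $a,b\in\{1,2\}$ are summed. By
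\cite[Proposition~4.1 and \S5]{CZ}, there are $s_0>0$, a smooth family of
functions $\phi_s$ on $\SSph^m$, and constants $c_s$, positive for
$0<|s|\leq s_0$, such that the metrics
\[
 \widehat g_{s,t}=g_{\SSph^m}
 +e^{t^2\phi_s}(e^{sK})_{ab}(d\theta^a+t\beta_s^a)(d\theta^b+t\beta_s^b)
\]
on $\SSph^m\times\TT^2$ satisfy
\begin{equation}\label{eq:CZ}
 \RicSum{2}(\widehat g_{s,t})=c_st^2+O(t^4)
\end{equation}
uniformly for $|s|\leq s_0$. Here $\phi_s$ is the mean-zero solution of
$\Delta\phi_s=q_s-c_s$, where $q_s$ is the $t^2$-coefficient of $\RicSum{2}$
for the metric without the factor $e^{t^2\phi_s}$. We decrease $s_0$ so
that, for small $t$, two Ricci eigenvalues have absolute value less than
$1/3$ and all the others exceed $2/3$.

Let $\iota$ be the reflection $\xi_3\mapsto-\xi_3$. It fixes $K$ and changes
the sign of $\beta_s$. Hence it fixes $q_s$, and by uniqueness it fixes
$\phi_s$:
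\begin{equation}\label{eq:reflection}
 \iota^*K=K,\qquad \iota^*\beta_s=-\beta_s,\qquad \iota^*\phi_s=\phi_s .
\end{equation}

Fix $k\geq2$. A \emph{datum} consists of a compact Riemannian $k$-manifold
$(B,h)$, possibly with boundary, a global orthonormal frame
$e_1,\ldots,e_k$, a smooth function $f>0$, and smooth functions
$\chi_1,\chi_2:B\to[0,1]$ with $\chi_1=1$ on $\supp\chi_2$. A family of data
is \emph{bounded} if $f$, $1/f$, $\chi_1$, $\chi_2$, the structure functions
of the frame, and their iterated derivatives along the frame are bounded
uniformly over the family, in each order. Set
\begin{equation}\label{eq:V}
 V=\scal_h-m\,\frac{\Delta_hf}{f}.
\end{equation}
For any $\varepsilon>0$, this is the trace over $TB$ of the Ricci tensor of
$h+\varepsilon^2f^2g_{\SSph^m}$.

\begin{proposition}\label{prop:handle}
Consider a bounded family of data with $V\geq v_0>0$ on $\{\chi_2<1\}$.
There is $\varepsilon_0>0$ such that, for every datum in the family and
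every $0<\varepsilon<\varepsilon_0$, the manifold $B\times\SSph^m$ has a
metric with $\RicSum{k}>0$ which equals $h+\varepsilon^2f^2g_{\SSph^m}$ over
the complement of $\supp\chi_1$.
\end{proposition}

No sign condition on $V$ is imposed where $\chi_2=1$.

\begin{proof}
Let $e^1,\ldots,e^k$ be the dual coframe. We introduce real parameters
$\sigma,\tau,\mu$ and a function $\psi$ on $B\times\SSph^m$, to be chosen
below. With $s=\sigma\chi_1$ and $t=\tau\chi_2$, define
\begin{equation}\label{eq:G}
\begin{aligned}
 G={}&\varepsilon^2f^2g_{\SSph^m}+\sum_{i\geq3}(e^i)^2\\
 &+e^{t^2\phi_s+\mu\psi}(e^{sK})_{ab}
 (e^a+\varepsilon ft\beta_s^a)(e^b+\varepsilon ft\beta_s^b).
\end{aligned}
\end{equation}
This is a Riemannian metric for $\varepsilon\neq0$. Put
$\mathcal T=\varepsilon^2f^2\RicSum{k}(G)$.

\smallskip
\noindent\emph{Step 1. Smoothness at $\varepsilon=0$.}
Use the frame consisting of $E_i=\varepsilon fe_i$ and a local orthonormal
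frame of $\SSph^m$. The components of $\varepsilon^{-2}G$ in this frame do
not depend on $\varepsilon$. The structure functions of $[E_i,E_j]$ carry a
factor $\varepsilon$, as does every differentiation along $E_i$. By the
Koszul formula, the matrix of the Ricci endomorphism of $\varepsilon^{-2}G$
is therefore smooth in $(x,\xi,\sigma,\varepsilon,\tau,\mu)$, including at
$\varepsilon=0$.

At $\varepsilon=0$ this matrix is $f(x)^{-2}$ times the Ricci endomorphism
of the \emph{frozen metric}
\begin{equation}\label{eq:frozen}
 g_{\SSph^m}+e^{t^2\phi_s+\mu\psi(x,\cdot)}(e^{sK})_{ab}
 (d\theta^a+t\beta_s^a)(d\theta^b+t\beta_s^b)+\sum_{i\geq3}(d\theta^i)^2,
\end{equation}
in which $s=s(x)$ and $t=t(x)$ are constants. Hence, for $|\sigma|\leq s_0$
and small $(\varepsilon,\tau,\mu)$, the lowest $k$ eigenvalues are separated
from the others. Their sum is the trace of the endomorphism composed with
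its Riesz projection, so $\mathcal T$ extends smoothly to $\varepsilon=0$.

The derivatives of $\mathcal T$ in $\xi$, in the parameters, and along the
$e_i$ are bounded uniformly over the family, provided those of $\psi$ are.
When $\mu=0$ the function $\psi$ plays no role.

\smallskip
\noindent\emph{Step 2. The Taylor coefficients.}
For $\varepsilon=\mu=0$, the frozen metric is the product of
$\widehat g_{s,t}$ with a flat factor. Since $s=\sigma$ wherever
$\chi_2\neq0$, equation~\eqref{eq:CZ} gives
\begin{equation}\label{eq:tau-coefficient}
 \mathcal T=c_\sigma\chi_2^2\tau^2+O(\tau^4).
\end{equation}

For $\varepsilon=\tau=0$, the Ricci tensor of~\eqref{eq:frozen} is block
diagonal. Its trace over the torus directions is $-\Delta\nu/\nu$, where
$\nu$ is the volume density of the torus~\cite[Lemma~2.1]{CZ}. As
$\det e^{sK}=1$, we have $\nu=e^{\mu\psi}$. Thus
\begin{equation}\label{eq:mu-coefficient}
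 \mathcal T=-\mu\,\Delta_{\SSph^m}\psi+O(\mu^2).
\end{equation}

For $\tau=\mu=0$, the metric $G$ depends on $\varepsilon$ only through
$\varepsilon^2$. So $\mathcal T$ is even in $\varepsilon$. It vanishes at
$\varepsilon=0$, and hence
\begin{equation}\label{eq:eps-coefficient}
 \mathcal T=f^2V_\sigma\varepsilon^2+O(\varepsilon^4)
\end{equation}
for a function $V_\sigma(x,\xi)$ that is smooth in $\sigma$. When also
$\sigma=0$, the metric is the warped product
$h+\varepsilon^2f^2g_{\SSph^m}$, so $V_0=V$. Consequently
$|V_\sigma-V|\leq C|\sigma|$. Fix $0<\sigma\leq s_0$ with
$C\sigma\leq v_0/2$.

\smallskip
\noindent\emph{Step 3. The cross term.}
Let $\ell=\partial_\varepsilon\partial_\tau\mathcal T$, evaluated at
$\varepsilon=\tau=\mu=0$. By~\eqref{eq:reflection}, when $\mu=0$ the map
$\Id_B\times\iota$ pulls $G$ back to the same metric with $\tau$ replaced by
$-\tau$. Therefore
\[
 \ell(x,\iota\xi)=-\ell(x,\xi),
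\]
and $\ell$ has mean zero on every sphere. It also vanishes over the
complement of $\supp\chi_2$, where $G$ is independent of $\tau$.

Let $\psi(x,\cdot)$ be the mean-zero solution of
\begin{equation}\label{eq:poisson}
 \Delta_{\SSph^m}\psi(x,\cdot)=\ell(x,\cdot).
\end{equation}
Then $\psi$ is smooth and supported over $\supp\chi_2$. Elliptic estimates
on $\SSph^m$ give the uniform bounds required in Step~1.

\smallskip
\noindent\emph{Step 4. The choice of parameters.}
Equations \eqref{eq:tau-coefficient}--\eqref{eq:eps-coefficient} and
Taylor's theorem give
\[
\begin{aligned}
 \mathcal T={}&f^2V_\sigma\varepsilon^2+c_\sigma\chi_2^2\tau^2
 +\ell\,\varepsilon\tau-\mu\,\Delta_{\SSph^m}\psi\\
 &+O\bigl(|\varepsilon|^3+|\tau|^3+|\mu|(|\varepsilon|+|\tau|+|\mu|)\bigr).
\end{aligned}
\]
For a constant $\Lambda>0$, take $\tau=\Lambda\varepsilon$ and
$\mu=\Lambda\varepsilon^2$. The third and fourth terms cancel
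by~\eqref{eq:poisson}, and we obtain
\begin{equation}\label{eq:gain}
 \RicSum{k}(G)=V_\sigma+\Lambda^2c_\sigma\chi_2^2f^{-2}
 +O_\Lambda(\varepsilon).
\end{equation}
On $\{\chi_2<1\}$ the first term is at least $v_0/2$ and the second is
nonnegative. The functions $V_\sigma$ and $f$ are uniformly bounded and
$c_\sigma>0$. We may therefore fix $\Lambda$ so that the sum of these two
terms is at least $v_0/2$ on $\{\chi_2=1\}$ as well. Then $\RicSum{k}(G)>0$
for all small $\varepsilon>0$, uniformly over the family. Off $\supp\chi_1$
we have $s=t=\psi=0$, so $G$ has the stated form.
\end{proof}

\section{The radial transition}\label{sec:radial}

For a metric $dr^2+u(r)^2g_{\RR^p}+\rho(r)^2g_{\SSph^m}$, the Ricci
eigenvalues in the radial, tangential, and spherical directions are
\begin{equation}\label{eq:warped}
\begin{aligned}
 R_r&=-p\frac{u''}u-m\frac{\rho''}\rho,\\
 R_T&=-\frac{u''}u-(p-1)\frac{u'^2}{u^2}-m\frac{u'\rho'}{u\rho},\\
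 R_S&=-\frac{\rho''}\rho+(m-1)\frac{1-\rho'^2}{\rho^2}
      -p\frac{u'\rho'}{u\rho}.
\end{aligned}
\end{equation}
Let $p\geq1$ and $m\geq3$, and fix the constants
\[
 \vartheta=\frac1{4(p+1)},\qquad \kappa=\frac{p\vartheta}{4m},\qquad
 j=\frac\vartheta\kappa .
\]
On $\RR^p\times(\RR^{m+1}\setminus\{0\})$, with $\rho$ the distance to
$\RR^p\times\{0\}$, consider
\begin{equation}\label{eq:model}
 g_*=W^2d\rho^2+W^{2j}g_{\RR^p}+\rho^2g_{\SSph^m},\qquad
 W=1+\rho^{-\kappa}.
\end{equation}
Put $w=1-W^{-1}\in(0,1)$.

\begin{lemma}\label{lem:model}
Both $R_r+pR_T$ and $\RicSum{p+1}(g_*)$ are at least
\[
 \frac{p\vartheta}4\,\frac{w}{\rho^2W^2}.
\]
\end{lemma}

\begin{proof}
Here $dr=W\,d\rho$ and $u=W^j$. With $D=\rho\,\partial_\rho$ we have
$D\log W=-\kappa w$ and $Dw=-\kappa w(1-w)$. It follows that
\[
 \frac{\rho'}\rho=\frac1{\rho W},\qquad
 \frac{u'}u=-\frac{\vartheta w}{\rho W},\qquad
 \frac{\rho''}\rho=\frac{\kappa w}{\rho^2W^2},\qquad
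 \frac{u''}u=\frac{\vartheta w\,[1+\vartheta w+\kappa(1-2w)]}{\rho^2W^2}.
\]
Substituting in~\eqref{eq:warped}, we find
\begin{align*}
 \rho^2W^2R_T&=\vartheta w\,[m-1-p\vartheta w-\kappa(1-2w)],\\
 \rho^2W^2R_S&=(m-1)(W^2-1)+(p\vartheta-\kappa)w,\\
 \rho^2W^2(R_r+pR_T)
 &=p\vartheta w\,[m-2-(p+1)\vartheta w-2\kappa(1-2w)]-m\kappa w .
\end{align*}
Now $(p+1)\vartheta=1/4$, $\kappa<1/48$, and $m\geq3$. So the last bracket
is at least $1/2$. Since $m\kappa=p\vartheta/4$, the bound for $R_r+pR_T$
follows.

The first bracket lies in $[1,m]$. As $W^2-1\geq2w$ and
$p\vartheta\geq\kappa$, we also have $\rho^2W^2R_S\geq2(m-1)w$. Hence
\[
 R_S\geq R_T\geq\frac{\vartheta w}{\rho^2W^2}.
\]
A sum of $p+1$ eigenvalues is therefore at least $R_r+pR_T$ if it contains
$R_r$, and at least $(p+1)R_T$ otherwise.
\end{proof}

\section{Gluing and the surgery theorem}\label{sec:gluing}

Let $(M^n,g)$ be closed with $\RicSum{k}(g)>0$. Let $S\subset M$ be a framed
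sphere of dimension $p=k-1\geq1$ and codimension $q=m+1\geq4$. We may take
the framing to be orthonormal, and use the normal exponential map to
identify a neighborhood of $S$ with a neighborhood of $S\times\{0\}$ in
$S\times\RR^q$. If $g_S$ is the induced metric and $\rho$ is the distance to
$S$, put
\[
 g_0=g_S+d\rho^2+\rho^2g_{\SSph^m}.
\]
The tensor $g-g_0$ is smooth and vanishes along $S$.

For a positive function $W(\rho)$, let $A_W$ be the endomorphism that acts
as $W^j$ on $TS$, as $W$ on $\partial_\rho$, and as the identity on
$T\SSph^m$. Write $g'[W]=g'(A_W\cdot,A_W\cdot)$ for any metric $g'$, and set
$W_\delta=1+(\delta/\rho)^\kappa$.

\begin{lemma}\label{lem:insertion}
Fix $0<\rho_0<1$. For all sufficiently small $\delta>0$, the manifold
$M\setminus\{\rho<\delta\rho_0\}$ has a metric with $\RicSum{k}>0$ which
equals $g_0[W_\delta]$ on $\{\delta\rho_0\leq\rho\leq4\delta\rho_0\}$.
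\end{lemma}

\begin{proof}
Choose a cutoff $\eta$ that vanishes on $(-\infty,4]$ and equals one on
$[5,\infty)$. Put
\[
 g'=g_0+\eta\Bigl(\frac{\rho}{\delta\rho_0}\Bigr)(g-g_0).
\]
Constants in this proof may depend on $g$ and $\rho_0$, but not on $\delta$.

Consider a point of the tubular neighborhood at radius
$\rho\geq\delta\rho_0$. Use $g_S$-normal coordinates centered at its
projection to $S$, together with the coordinates of $\RR^q$, and dilate them
all by $1/\rho$. At this point the two-jet of $\rho^{-2}g'$ is the Euclidean
jet plus an error $E$, and the two-jet of $A_{W_\delta}$ is $\Id+a$, where
\[
 |E|\leq C\rho,\qquad |a|\leq C(\delta/\rho)^\kappa .
\]
Moreover, $\Id+a$ stays in a compact set of jets of positive definite
endomorphisms.

Let $\mathcal R(a,E)$ be the matrix of the Ricci tensor of
$\rho^{-2}g'[W_\delta]$ in the Gram--Schmidt orthonormalization of the
coordinate frame. It is a smooth function of $(a,E)$ with
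$\mathcal R(0,0)=0$. Hence
\[
 \mathcal R(a,E)=\mathcal R(a,0)+\mathcal R(0,E)+O(|a||E|).
\]
The first term is the Ricci tensor of a dilate of~\eqref{eq:model}, and the
second is that of $\rho^{-2}g'$. Since $W_\delta\leq1+\rho_0^{-\kappa}$,
Lemma~\ref{lem:model} and~\eqref{eq:superadditive} give constants
$c_1,C_1>0$ such that
\begin{equation}\label{eq:insertion}
 \rho^2\RicSum{k}(g'[W_\delta])\geq
 (c_1-C_1\rho)(\delta/\rho)^\kappa+\rho^2\RicSum{k}(g').
\end{equation}

Fix a small $\rho_1>0$ with $C_1\rho_1\leq c_1/2$. On
$5\delta\rho_0\leq\rho\leq\rho_1$ we have $g'=g$, and both terms on the
right of~\eqref{eq:insertion} are positive. On
$\delta\rho_0\leq\rho\leq5\delta\rho_0$, the first term is bounded below by
a positive constant and the second is $O(\delta)$. Thus $g'[W_\delta]$ has
$\RicSum{k}>0$ on $\delta\rho_0\leq\rho\leq\rho_1$ for small $\delta$.

Finally, $W_\delta\to1$ smoothly on $[\rho_1/2,\rho_1]$ as $\delta\to0$.
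Multiplying $W_\delta-1$ by a fixed cutoff on this interval joins the metric
to $g$ and, for small $\delta$, preserves $\RicSum{k}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Codimensions $q\geq n+2-k$ are covered by Wolfson's theorem. We may
therefore assume that we are in the situation above. We first fix a bounded
family of handles, then the size $\varepsilon$ of the fibers, and last the
scale $\delta$.

\smallskip
\noindent\emph{Step 1. A bounded family of handles.}
Extend $g_S$ to a metric $h_D$ on the disc $D=D^k$ that is a product near
$\partial D=S$. Choose a global orthonormal frame of $(D,h_D)$. We may
assume that near $\partial D$ its vectors have the form $a_i\mathbf n+X_i$,
where $\mathbf n$ is the outward unit normal, and the functions $a_i$ and
vector fields $X_i$ on $S$ do not depend on the collar coordinate.

Let $B=D\cup(S\times[0,4])$, with coordinate $r$ on $[0,4]$. Choose a cutoff
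$\zeta(r)$ equal to zero on $[0,1/2]$ and to one on $[1,4]$. For
$0<b\leq1$ and $R\geq1$, set
\[
 N_b=1-\zeta+\zeta\,(b+r^{-\kappa}),\qquad f=1-\zeta+\zeta r,
\]
with $f=1$ on $D$, and define
\[
 h_{b,R}=
 \begin{cases}
 R^2h_D&\text{on }D,\\
 N_b^2\,dr^2+R^2N_b^{2j}g_S&\text{on }S\times[0,4].
 \end{cases}
\]
The two pieces join smoothly in the normal collar coordinate. On $D$ we
divide the chosen frame by $R$, and on the cylinder we continue it by
\[
 e_i=a_iN_b^{-1}\partial_r+R^{-1}N_b^{-j}X_i .
\]
Choose cutoffs depending only on $r$ and equal to one on $D$, with
\[
 \chi_2=1\ \text{for }r\leq1,\quad \chi_2=0\ \text{for }r\geq2,\quad
 \chi_1=1\ \text{for }r\leq2,\quad \chi_1=0\ \text{for }r\geq5/2 .
\]
These data form a bounded family as $b$ and $R$ vary. Indeed, $N_b$ and
$1/N_b$ are bounded in every $C^l$ norm, and $R$ enters the frame only
through $R^{-1}$.

\smallskip
\noindent\emph{Step 2. Comparison with the radial model.}
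Take $\rho_0=b^{1/\kappa}$ and substitute $\rho=\delta\rho_0r$. For
$1\leq r\leq4$ we have $W_\delta=N_b/b$, so
\begin{equation}\label{eq:matching}
 g_0[W_\delta]=\Bigl(\frac{\delta\rho_0}b\Bigr)^2
 \bigl(h_{b,R}+b^2f^2g_{\SSph^m}\bigr),
 \qquad R=\frac{b^{1-j}}{\delta\rho_0}.
\end{equation}
The same substitution applies with $g_S$ replaced by a flat metric. It
identifies the function~\eqref{eq:V} with the rescaled quantity $R_r+pR_T$,
and the curvature of $g_S$ contributes only its scalar curvature. Thus
Lemma~\ref{lem:model} gives, on $1\leq r\leq4$,
\[
 V\geq\frac{p\vartheta}4\,\frac{r^{-\kappa}}{r^2N_b^3}
 +\frac{\scal_{g_S}}{R^2N_b^{2j}} .
\]
Hence there are $R_0\geq1$ and $v_0>0$, independent of $b$, such that
$V\geq v_0$ on $\{\chi_2<1\}$ whenever $R\geq R_0$.

\smallskip
\noindent\emph{Step 3. Gluing.}
Apply Proposition~\ref{prop:handle} to the subfamily $R\geq R_0$. Fix
$0<\varepsilon<\min\{\varepsilon_0,1\}$, and put $b=\varepsilon$ and
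$\rho_0=\varepsilon^{1/\kappa}$. Now choose $\delta$ so small that
Lemma~\ref{lem:insertion} applies and that the number $R$
in~\eqref{eq:matching} is at least $R_0$.

Proposition~\ref{prop:handle} gives a metric with $\RicSum{k}>0$ on
$B\times\SSph^m$ which equals
$h_{\varepsilon,R}+\varepsilon^2f^2g_{\SSph^m}$ for $3\leq r\leq4$.
By~\eqref{eq:matching}, a constant multiple of it agrees there with the
metric of Lemma~\ref{lem:insertion}. The two metrics therefore define a
smooth metric with $\RicSum{k}>0$ on
\[
 \bigl(M\setminus\{\rho<3\delta\rho_0\}\bigr)\cup(B\times\SSph^m).
\]
Since $B$ is a $k$-disc and the gluing uses the given framing, this is the
manifold obtained by the surgery.
\end{proof}

\section{Bordism and the classification theorem}\label{sec:bordism}

Throughout this section $n\geq7$. For a complex vector bundle $\lambda$ over
a space $X$, let $\Omega_n(X;\lambda)$ be the bordism group of closed
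oriented $n$-manifolds $N$ with a map $F:N\to X$ and a spin structure on
$TN\oplus F^*\lambda$. We omit pullbacks from the notation. Call a class
\emph{positive} if some representative has a metric with
$\RicSum{n-3}>0$. The positive classes form a subgroup. Put
$X_r=(\CP^\infty)^r$.

We use the following published results. An \emph{$\HP^2$-bundle} always has
structure group $\mathrm{PSp}(3)$.
\begin{enumerate}
\item[(A)] A closed simply connected non-spin manifold of dimension $d\geq5$
has a metric of positive scalar curvature~\cite{GL}, and therefore one with
$\RicSum{d-1}>0$~\cite{Wo}.
\item[(B)] Every class in the kernel of $\alpha:\Omega_d^{\Spin}\to KO_d$ is
represented by an $\HP^2$-bundle over a closed spin
manifold~\cite{St92,KS}.
\item[(C)] Let $T_d(X)\subset\Omega^{\Spin}_d(X)$ be the subgroup
represented by $\HP^2$-bundles over closed spin manifolds, with the map to
$X$ factoring through the base. After localization at two, $T_d(X)$ is the
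kernel of $\Omega_d^{\Spin}(X)\to ko_d(X)$~\cite{St94}.
\end{enumerate}

\begin{lemma}\label{lem:bundles}
Let $P\to Z$ be a bundle of closed manifolds whose fiber has positive Ricci
curvature and whose structure group acts by isometries. If $k>\dim Z$, or if
$Z$ has a metric with $\RicSum{k}>0$, then $P$ has a metric with
$\RicSum{k}>0$.
\end{lemma}

\begin{proof}
Choose a connection metric with totally geodesic fibers and shrink the
fibers. By the formulas for the canonical variation~\cite[9.70]{Be}, the
lowest $\dim Z$ Ricci eigenvalues converge uniformly to those of $Z$, and
the others tend to $+\infty$.
\end{proof}

\begin{lemma}\label{lem:bordism}
Let $M^n$ be simply connected and represent a positive class in
$\Omega_n(X_r;\lambda)$. If $\pi_2(M)\to\pi_2(X_r)$ is an isomorphism, then
$M$ has a metric with $\RicSum{n-3}>0$.
\end{lemma}

\begin{proof}
Let $Y^{n+1}$ be a bordism from a manifold $M_0$ with $\RicSum{n-3}>0$ to
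$M$. We modify $Y$ by interior surgeries that preserve the structure. First
make it connected and simply connected.

Next kill the kernel of $\pi_2(Y)\to\pi_2(X_r)$. On a two-sphere in this
kernel $\lambda$ is trivial, so the spin structure makes its normal bundle
trivial. Then kill $\pi_3(Y)$. This is possible because
$\pi_3(X_r)=\pi_3(B\mathrm{SO})=0$ and $\dim Y\geq8$.

Now $\pi_2(M)\to\pi_2(Y)$ is an isomorphism and $\pi_3(Y)=0$, so $(Y,M)$ is
three-connected. By Wall's theorem~\cite{Wa}, $Y$ has a handle decomposition
relative to $M$ with no handles of index at most three. Reading it from
$M_0$, we obtain $M$ by adding spheres as new components and performing
surgeries of codimension at least four. Apply Theorem~\ref{thm:surgery} with
$k=n-3$.
\end{proof}

We next construct generators. Let $X=X'\times\CP^\infty$, and let $L$ be the
universal line bundle of the last factor. The sphere bundle of
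$dL=L^{\oplus d}$ is homotopy equivalent to $X'\times\CP^{d-1}$. Thus there
is an exact Gysin sequence
\begin{equation}\label{eq:gysin}
 \Omega_n(X'\times\CP^{d-1};\lambda)\longrightarrow\Omega_n(X;\lambda)
 \xrightarrow{\ \partial_d\ }\Omega_{n-2d}(X;\lambda\oplus dL),
\end{equation}
where $\partial_d$ takes the zero set of a transverse section of $dL$.

\begin{lemma}\label{lem:projective}
Suppose either that $d=1$ and $\lambda$ is pulled back from $X'$, or that
$d=2$ and $\lambda=L$. If $Z$ represents a class in
$\Omega_{n-2d}(X;\lambda\oplus dL)$, then the projective bundle
$P=\mathbb P(\CC\oplus dL)\to Z$ represents a class with
$\partial_d[P]=[Z]$.
\end{lemma}

\begin{proof}
Put $\mathcal L=\mathcal O(1)\otimes L$. Map $P$ to $X'$ through $Z$, and to
$\CP^\infty$ by classifying $\mathcal L$. The projections of the
tautological line to the $d$ copies of $L$ define a transverse section of
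$d\mathcal L$. Its zero set is $\mathbb P(\CC)\cong Z$, on which
$\mathcal L=L$. The Euler sequence gives
\begin{equation}\label{eq:euler}
 TP\oplus\CC\cong TZ\oplus\mathcal O(1)\oplus d\mathcal L .
\end{equation}
Write $H=c_1(\mathcal O(1))$. The second Stiefel--Whitney class of
$TP\oplus\lambda$ differs from that of $TZ\oplus dL\oplus\lambda$ by $2H$ in
the first case and by $4H$ in the second. Hence it vanishes. Restriction to
$\mathbb P(\CC)$ is an isomorphism on $H^1(\,\cdot\,;\ZZ/2)$, so the spin
structure can be chosen to induce the given one on $Z$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\lambda$ be pulled back from $X_{r-1}$. Every class in
$\Omega_n(X_r;\lambda)$ is the sum of a positive class and a class coming
from $\Omega_n(X_{r-1};\lambda)$.
\end{proposition}

\begin{proof}
Given a class $y$, represent $\partial_1y$ by $Z^{n-2}$. Consider the
nontrivial $D^{n-3}$-bundle over $\SSph^2$, mapped to $X_r$ through the line
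$\CP^1$ in the last factor. The sum of its tangent bundle with
$\lambda\oplus L$ is spin. Its boundary is therefore null in
$\Omega_{n-2}(X_r;\lambda\oplus L)$, and it contains a two-sphere on which
$w_2\neq0$.

Add this boundary to $Z$, and perform surgeries in dimensions zero and one
away from that two-sphere. We may thus assume that $Z$ is connected, simply
connected, and not spin. Since $\dim Z\geq5$, fact~(A) gives a metric on $Z$
with $\RicSum{n-3}>0$. By Lemma~\ref{lem:bundles}, the two-sphere bundle $P$
of Lemma~\ref{lem:projective} represents a positive class. By
\eqref{eq:gysin}, $y-[P]$ comes from $X_{r-1}$.
\end{proof}

For non-spin manifolds, this reduction ends at the $\mathrm{spin}^c$ bordism
group $\Omega_n(\CP^\infty;L)$.

\begin{proposition}\label{prop:spinc}
Every class in $\Omega_n(\CP^\infty;L)$ is positive.
\end{proposition}

\begin{proof}
Let $\ind[N]=\int_N\widehat A(TN)e^{c_1(L)/2}\in\ZZ$ be the
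$\mathrm{spin}^c$ index. It vanishes for odd $n$. For even $n$, the
manifold $\CP^{n/2}$ with its anticanonical bundle is positive and has index
one. It is enough, then, to treat classes of index zero.

\smallskip
\noindent\emph{Step 1. Reduction to $\CP^1$.}
The $\CP^2$-bundles $P$ of Lemma~\ref{lem:projective} have bases of
dimension $n-4$, so they are positive by Lemma~\ref{lem:bundles}. They also
have index zero. Indeed, if $T_v$ is the vertical tangent bundle,
then~\eqref{eq:euler} gives
\[
 \widehat A(T_v)e^{c_1(\mathcal L)/2}
 =\operatorname{Td}(T_v)\,e^{-H}e^{-c_1(L)/2}.
\]
The fiber integral of this class vanishes by the Riemann--Roch theorem for
families, because $\mathcal O(-1)$ has no cohomology on $\CP^2$. By
\eqref{eq:gysin} with $d=2$, it remains to treat
$y\in\Omega_n(\CP^1;L)$ with $\ind y=0$.

Let $T\subset\Omega_n(\CP^1;L)$ be the subgroup represented by
$\HP^2$-bundles whose map and structure are induced from the base. Its
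classes are positive by Lemma~\ref{lem:bundles}. We show that $y\in T$.

\smallskip
\noindent\emph{Step 2. The class $4y$ lies in $T$.}
The pair $(\CP^1,\mathrm{pt})$ gives an exact sequence
\[
 \Omega_n^{\Spin}\longrightarrow\Omega_n(\CP^1;L)\longrightarrow
 \Omega_{n-2}^{\Spin}.
\]
Let $[Z]$ be the image of $y$. Map $Z\times\SSph^2$ to $\CP^1$ by a map of
degree two on $\SSph^2$. This class has image $2[Z]$, so
\[
 2y=[Z\times\SSph^2]+[N]
\]
for a closed spin manifold $N^n$. Taking indices gives
$\widehat A(Z)+\widehat A(N)=0$. At most one of $\dim Z$ and $\dim N$ is
divisible by four, so both genera vanish. Hence
$\alpha(2[Z])=\alpha(2[N])=0$, and fact~(B) gives $4y\in T$.

\smallskip
\noindent\emph{Step 3. An odd multiple of $y$ lies in $T$.}
The Thom space of $L$ over $\CP^1$ is $\CP^2$. Thus
\[
 \Omega_n(\CP^1;L)\cong\widetilde\Omega^{\Spin}_{n+2}(\CP^2).
\]
This isomorphism sends $N$ to $\mathbb P(\CC\oplus L)$, and its inverse
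takes the transverse preimage of $\CP^1$. Both operations can be performed
on the base of an $\HP^2$-bundle. So $T$ corresponds to the reduced classes
in $T_{n+2}(\CP^2)$.

By Wood's theorem, $\widetilde{ko}_{n+2}(\CP^2)\cong ku_n$, which is
torsion-free. Step~2 and fact~(C) show that the image of $y$ in this group
is torsion, hence zero. By~(C) again, an odd multiple of $y$ lies in $T$.
Together with $4y\in T$, this gives $y\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $\RicSum{n-3}>0$, then $\lambda_{n-3}>0$, so the scalar curvature is
positive. Thus (1) implies (2). Hitchin's theorem~\cite{Hi} shows that (2)
implies (3).

Assume (3). Since $\pi_2(M)=H_2(M)\cong\ZZ^r$, a basis of $H^2(M;\ZZ)$
defines a map $M\to X_r$ inducing an isomorphism on $\pi_2$.

Suppose first that $M$ is spin, and take $\lambda=0$. Repeated use of
Proposition~\ref{prop:reduction} writes $[M]\in\Omega_n^{\Spin}(X_r)$ as a
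positive class plus a class $[N]\in\Omega_n^{\Spin}$. Positive classes have
vanishing $\alpha$-invariant, so $\alpha(N)=\alpha(M)=0$. By fact~(B) and
Lemma~\ref{lem:bundles}, $[N]$ is positive. Hence so is $[M]$.

Suppose now that $M$ is not spin. As $H_2(M)$ is free, the nonzero class
$w_2(M)$ is the reduction of a primitive integral class. Take this as the
first basis element, and let $\lambda$ be the universal line bundle of the
first factor. Then $M$ represents a class in $\Omega_n(X_r;\lambda)$.
Proposition~\ref{prop:reduction} removes the other factors, and
Proposition~\ref{prop:spinc} shows that the remaining class is positive.

In both cases Lemma~\ref{lem:bordism} gives a metric on $M$ with
$\RicSum{n-3}>0$.
\end{proof}

\section{A warped obstruction in codimension three}\label{sec:obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Put $a=u'/u$ and $b=\rho'/\rho$. For any $m$, equation~\eqref{eq:warped}
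gives
\[
 R_r+pR_T=-(2pa+mb)'-p(p+1)a^2-mb^2-mp\,ab .
\]
Therefore
\begin{equation}\label{eq:monotonicity}
 \bigl(\rho(2pa+mb)\bigr)'
 =-\rho\bigl(R_r+pR_T+p(p+1)a^2+(m-2)p\,ab\bigr).
\end{equation}
By Ky Fan's principle, $R_r+pR_T\geq\RicSum{p+1}\geq0$. When $m=2$ the right
side of~\eqref{eq:monotonicity} is thus nonpositive, and the left side is
$2(\rho'+p\rho u'/u)'$. The quantity $\rho'+p\rho u'/u$ is zero on a product
cylinder and tends to one on an end of the stated form, so the former cannot
precede the latter.
\end{proof}

For $m\geq3$, the last term in~\eqref{eq:monotonicity} has the favorable
sign when $ab<0$. This is the term that the metric~\eqref{eq:model} uses.
Proposition~\ref{prop:obstruction} concerns only doubly warped transitions.
It does not exclude a less symmetric construction in codimension three.

\end{document}
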